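\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

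\title{Almost sure convergence of self-attracting diffusions:\\
non-convex potentials and Gauthier's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Brownian particle attracted by its whole past converges almost
surely to a random point, in every dimension and without convexity or symmetry.
The interaction potential is smooth, has a strict minimum at the origin which is
not too flat, and may be confining, of short range, or periodic. Rates of
convergence are given. For trigonometric polynomials on the line, attraction near
the origin is already sufficient; this confirms a conjecture of Gauthier. The
proofs compare the process with one in which the terminal empirical measure is
frozen.
\end{abstract}

\section{Introduction}

A self-interacting diffusion is steered by its own empirical measure
\[
\cE_t[X]=\frac1t\int_0^t\delta_{X_s}\md s .
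\]
When the coefficients are fixed functions of $(X_t,\cE_t[X])$, the particle keeps
fluctuating, and one studies the limit of $\cE_t[X]$
\citep[cf.][]{BLR,KK,DJL}. In the polymer model of \citet{DR} the forces exerted
by the past are added instead of averaged. If they are attractive, one expects
them to overcome the noise, so that the \emph{path itself} converges.

This paper addresses that convergence problem. Let $B$ be a standard
$d$-dimensional Brownian motion with augmented filtration $(\cF_t)$, and consider
\begin{equation}\label{eq:main}
\mathrm{d}X_t=\mathrm{d}B_t-\Big(\int_0^t\nabla V(X_t-X_s)\md s\Big)\md t,
\qquad X_0=x_0\in\R^d .
\end{equation}
The drift equals $-t\,(\nabla V*\cE_t[X])(X_t)$. Almost sure convergence was proved
by \citet{CLJ} for linear forces and for $V=|x|$ on the line, and by
\citet{Raimond} for $V=|x|$ in $\R^d$. \citet{HR} treated odd monotone forces on the
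line, and \citet{HS} obtained rates. \citet{Gauthier} handled the scalar product
interaction on a sphere, which includes $V=1-\cos x$. Each of these results needs
either an explicit potential, or convexity together with $d=1$. We work under the
following condition.

\begin{asmp}\label{asmp}
The function $V:\R^d\to\R$ is smooth, $V(0)=0$, and each derivative of order at
least two is bounded. One of the following holds:
\begin{itemize}
\item[(A)] $V(x)\ge c|x|^a$ for some $a,c>0$ and all large $|x|$;
\item[(B)] each derivative of $V$ of order at least one decays faster than any
power of $|x|$;
\item[(C)] $V$ is $2\pi\Z^d$-periodic.
\end{itemize}
Put $|x|_*=|x|$ in cases (A) and (B), and $|x|_*=\operatorname{dist}(x,2\pi\Z^d)$ in
case (C). The function $\varpi(v)=\sup\{|x|_*:V(x)\le v\}$ satisfies, for some
$v_0>0$,
\begin{equation}\label{eq:dini}
\int_0^{v_0}\frac{\varpi(v)}{v}\md v<\infty .
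\end{equation}
\end{asmp}

Condition \eqref{eq:dini} forces $\inf\{V(x):|x|_*\ge r\}>0$ for every $r>0$. Given
this, it holds as soon as $V(x)\ge\exp(-|x|^{-b})$ near the origin for some $b<1$.

\begin{thm}\label{thm:1}
Under Assumption~\ref{asmp}, the solution of \eqref{eq:main} converges almost
surely to a random point $X_\infty\in\R^d$.
\end{thm}

A force may also attract at short distances and repel at longer ones, so that the
origin is only a local minimum of $V$. At the end of his paper, \citet{Gauthier}
proposed the equation
\begin{equation}\label{eq:gauthier}
\mathrm{d}X_t=\nu\md B_t+\sum_{k=1}^n ka_k
\Big(\int_0^t\sin\big(k(X_t-X_s)\big)\md s\Big)\md t,\qquad \nu>0,
\end{equation}
on the line, and conjectured that the sign of $\sum_k k^2a_k$ decides whether $X$
converges. We show that it does.

\begin{thm}\label{thm:2}
If $\sum_k k^2a_k<0$, the solution of \eqref{eq:gauthier} converges almost surely.
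If $\sum_k k^2a_k>0$, it almost surely has no finite limit.
\end{thm}

Our argument has a loose parallel in \citet{DJL}. They freeze the empirical measure in the
coefficients, compare the self-interacting process with the frozen one, and close
the estimate by a deterministic lemma for the memory term. Their measure is frozen
at its known limit, and their comparison is a synchronous coupling, which needs a
monotone drift. For \eqref{eq:main} the limit is random and the drift is not
monotone. We freeze the empirical measure at
a \emph{terminal} time $T$ and compare the processes after reversing time. Once
$\cE_T[X]$ is prescribed, every earlier empirical measure is adapted to the
reversed path. The only price is the number of possible values of $\cE_T[X]$, as
seen through a smooth kernel. This shows that the energy
\[
H_t=\int_0^tV(X_t-X_s)\md s
\]
grows more slowly than any power of $t$. Thus $X_t$ is close to most of its past,
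and a comparison lemma yields convergence.

Several ingredients have precedents. The time reversal identity is the one behind
the fluctuation relation of \citet{Crooks}, and the counting term plays the role of
the information term of \citet{SU}. The tilt in Lemma~\ref{lem:freeze} is an
exponential form of the forward--backward decomposition of \citet{LZ}. Explicit
invariant measures and reversibility have been used for self-\emph{repelling}
diffusions by \citet{TTV} and \citet{BG}. For strongly reinforced walks,
\citet{CT} deduced localization from bounds on the law of the terminal local times.
Recent work in the line of \citet{DJL}, such as \citet{ABCK} and \citet{Kouhkouh},
concerns averaged interactions. As far as we know, Theorem~\ref{thm:1} is the first
convergence result for \eqref{eq:main} that covers a general class of potentials
when $d\ge2$, or a general class of non-convex potentials when $d=1$.

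Some attraction at arbitrarily small distances is necessary. If $V$ vanished near
the origin and $X$ converged, the drift would stay bounded, which is incompatible
with the unbounded increments $B_{j+1}-B_j$. Our method uses smoothness, so it does
not recover the results above for non-smooth forces. We also leave aside potentials
between (A) and (B), and the borderline case $\sum_kk^2a_k=0$.

Section~\ref{sec:results} gives quantitative forms of both theorems.
Section~\ref{sec:energy} contains the energy estimates. The two theorems are proved
in Sections~\ref{sec:proof} and~\ref{sec:trig}. Section~\ref{sec:wp} records the
standard facts on well-posedness that we use.

\section{Main results}\label{sec:results}

For $\gamma\in(0,1)$ set
\begin{equation}\label{eq:Phi}
\Phi_\gamma(t)=2\sum_{j\ge0}\varpi\big(3(2^jt)^{\gamma-1}\big).
\end{equation}
Since $\varpi$ is nondecreasing, \eqref{eq:dini} implies that $\Phi_\gamma(t)\to0$
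as $t\to\infty$.

\begin{thm}\label{thm:A}
Let Assumption~\ref{asmp} hold. Almost surely, $X_t$ has a limit $X_\infty\in\R^d$,
and for every $\gamma\in(0,1)$ and all sufficiently large $t$,
\[
H_t\le t^\gamma,\qquad |X_t-X_\infty|\le\Phi_\gamma(t).
\]
In particular, if $V(x)\ge c|x|^p$ near the origin, then
$|X_t-X_\infty|=O(t^{-1/p+\eps})$ for every $\eps>0$.
\end{thm}

\begin{thm}\label{thm:B}
Let $d=1$ and $V(x)=\sum_{k=1}^nb_k(1-\cos kx)$ with real $b_k$. If $V''(0)>0$, then
almost surely $X_t$ converges, and $|X_t-X_\infty|=O(t^{-1/2+\eps})$ for every
$\eps>0$. If $V''(0)<0$, then almost surely $X_t$ has no finite limit.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:1} is part of Theorem~\ref{thm:A}. If $X$ solves
\eqref{eq:gauthier}, then $t\mapsto X_{t/\nu^2}$ solves \eqref{eq:main} with
$b_k=-a_k/\nu^4$. Hence Theorem~\ref{thm:2} follows from Theorem~\ref{thm:B}.
\end{rmk}

\begin{exam}
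Case (A) contains $(1+|x|^2)^{a/2}-1$ for $0<a\le2$. Case (B) contains
$1-\me^{-|x|^2}$, as well as potentials whose force has compact support. The
potential $\cos x-\cos 2x$ has $V''(0)=3$ and $V(\pi)=-2$. It violates
Assumption~\ref{asmp}, but Theorem~\ref{thm:B} applies to it.
\end{exam}

\section{Energy estimates with a frozen empirical measure}\label{sec:energy}

In this section we only assume that $V$ is smooth, that $V(0)=0$, and that each
derivative of order at least two is bounded. In order to restart the process, we
allow an initial potential $U_0$ with the same regularity:
\begin{equation}\label{eq:gen}
\mathrm{d}X_t=\mathrm{d}B_t-\nabla U_t(X_t)\md t,\qquad
U_t=U_0+\int_0^tV(\cdot-X_s)\md s,\qquad H_t=U_t(X_t).
\end{equation}
Equation \eqref{eq:main} is the case $U_0=0$. For $D\subset\R^d$ write
\[
[U]_D=\max_{1\le j\le3}\ \sup\{|\nabla^jU(x)|:\operatorname{dist}(x,D)\le1\}.
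\]
The cubes $2\pi(i+[0,1)^d)$, $i\in\Z^d$, are called \emph{cells}, and $N_t$ is the
number of cells met by $X[0,t]$. In the \emph{periodic case}, where both $V$ and
$U_0$ are $2\pi\Z^d$-periodic, we identify all cells and put $N_t=1$. Constants
$c,C>0$ may change from line to line. They depend on $V$, $d$ and the fixed
exponents, but never on $U_0$ or $x_0$.

For a deterministic step function $\theta:[0,T]\to\R^d$, let
\[
\Xi=\exp\Big(H_T-H_0+\int_0^T\theta_t\cdot\mathrm{d}X_t
-\frac12\int_0^T|\theta_t|^2\md t\Big).
\]

\begin{prop}\label{prop:1}
For every $\gamma>0$ there is $K_0$ such that, if $K\ge K_0$, $T\le K$,
$1\le N\le K^2$ and $|\theta|\le K$, then
\[
\E\big[\Xi;\ N_T\le N,\ [U_0]_{X[0,T]}\le K\big]\le\exp(NK^\gamma).
\]
\end{prop}

For short-range forces we need a second bound, which remains useful when $N$ is a
small multiple of $T$.

\begin{prop}\label{prop:2}
Suppose that {\rm(B)} holds and $U_0=0$. For every $\eps>0$ there is $C_\eps$ such
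that, for all $T,N\ge1$,
\[
\E\big[\me^{H_T};\ N_T=N\big]\le\exp(\eps T+C_\eps N).
\]
\end{prop}

Both propositions rest on two lemmas. For a continuous path $\omega$ on $[0,T]$
starting at $x_0$, let $U^\omega_t$ be the potential in \eqref{eq:gen} built from
$\omega$, and let $\mu^\omega=\int_0^T\delta_{\omega_t}\md t$. Given two such paths,
put
\[
\psi(y)=U_T^{\omega'}(y+\omega'_T-\omega_T)-U_T^\omega(y)
\]
and
\[
\cR(\omega,\omega')=|\psi(\omega_0)|+|\psi(\omega_T)|
+\int_0^T\Big[|\nabla\psi|\big(|\nabla U^\omega_t|+|\nabla\psi|+|\theta_t|\big)
+|\Delta\psi|\Big](\omega_t)\md t .
\]
The path $\omega'$ enters only through its endpoint and its empirical measure.

\begin{lem}[freezing lemma]\label{lem:freeze}
Let $\omega'$ be a fixed path, and let $\cC$ be a Borel set of paths such that
$\cR(\omega,\omega')\le R$ for all $\omega\in\cC$. Then
$\E[\Xi;\,X\in\cC]\le\me^{R/2}$.
\end{lem}

\begin{proof}
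Let $\bW$ be Wiener measure started at $x_0$. With all integrals over $[0,T]$, define
\begin{align*}
\Lambda&=U^\omega_T(\omega_T)-U_0(\omega_0),&
\cA&=\frac12\int\big(|\nabla U^\omega_t|^2-\Delta U^\omega_t\big)(\omega_t)\md t,\\
I&=\int\theta_t\cdot\mathrm{d}\omega_t-\frac12\int|\theta_t|^2\md t,&
J&=\int\theta_t\cdot\nabla U^\omega_t(\omega_t)\md t .
\end{align*}
These functionals are defined for every path. Since
$(\partial_tU^\omega_t)(\omega_t)=V(0)=0$, It\^o's formula gives, under $\bW$,
\[
\Lambda=\int\nabla U^\omega_t(\omega_t)\cdot\mathrm{d}\omega_t
+\frac12\int\Delta U^\omega_t(\omega_t)\md t .
\]
So, by Girsanov's theorem, the law of $X$ has density $\me^{-\Lambda-\cA}$ with
respect to $\bW$. In the same way, the stochastic exponential associated with the
drift $-\nabla U^\omega_t+\theta_t$ is
\[
F=\exp(-\Lambda-\cA+I+J),\qquad\text{and}\quad \int F\md\bW\le1 .
\]

Now reverse time. Under $\bW$, the process $\beta_t=\omega_{T-t}-\omega_T$ is a
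standard Brownian motion. The potential
\[
\hat U_t(x)=U_T^{\omega'}(\omega'_T+x)-\int_0^tV(x-\beta_s)\md s
\]
is adapted to $\beta$, because $\omega'$ is fixed. Let $\hat F$ be the stochastic
exponential of $\beta$ associated with the drift $-\nabla\hat U_t-\theta_{T-t}$.
Then $\int\hat F\md\bW\le1$. By construction,
\[
\hat U_t(x)=(U^\omega_{T-t}+\psi)(\omega_T+x),\qquad
(\partial_t\hat U_t)(\beta_t)=0 .
\]
We eliminate the stochastic integral by It\^o's formula for $\hat U_t(\beta_t)$, and
then insert the first identity. This gives
\begin{align*}
\log\hat F={}&\Lambda-\cA+I-J+\psi(\omega_T)-\psi(\omega_0)\\
&-\int\Big[\nabla\psi\cdot(\nabla U^\omega_t+\theta_t)
+\tfrac12|\nabla\psi|^2-\tfrac12\Delta\psi\Big](\omega_t)\md t .
\end{align*}
Hence $F\hat F\ge\exp(2I-2\cA-R)$ on $\cC$. By the Cauchy--Schwarz inequality,
\[
\E[\Xi;\,X\in\cC]=\int_{\cC}\me^{I-\cA}\md\bW
\le\me^{R/2}\int(F\hat F)^{1/2}\md\bW\le\me^{R/2}.\qedhere
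\]
\end{proof}

The second lemma is a standard entropy estimate in the manner of \citet{KT}.

\begin{lem}\label{lem:entropy}
For every $\gamma>0$ there are $k$ and $C$ with the following property. If $L\ge1$
and $0<\eta\le1$, the measures of mass at most $L$ on a cell $q$ can be divided into
at most $\exp(C(L/\eta)^\gamma)$ Borel classes, such that
\[
|\mu(f)-\mu'(f)|\le\eta\|f\|_{C^k(q)}
\]
for all smooth $f$ whenever $\mu$ and $\mu'$ are in the same class.
\end{lem}

\begin{proof}
Take $k>d/\gamma$. Divide $q$ into cubes of side $h\asymp(\eta/L)^{1/k}$, so small
that replacing $f$ on each cube by its Taylor polynomial of degree $k-1$ changes
$\mu(f)$ by at most $\eta\|f\|_{C^k}/4$. On each cube, record the moments of $\mu$ of
order less than $k$ about the centre, with precision $c\eta h^d$. There are at most
$Ch^{-d}$ moments, and each takes at most $CLh^{-d}/\eta$ values. The logarithm of
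the number of records is therefore at most $C(L/\eta)^{d/k}\log(2L/\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Let $\eta=K^{-20}$. We classify the paths in the event by three items.
\begin{itemize}
\item The set of cells met. It is connected, with diagonal contacts allowed, and
contains the cell of $x_0$. So there are at most $C^N$ choices.
\item The endpoint, up to distance $\eta$. There are at most $CN\eta^{-d}$ choices.
\item For each cell met, the class of $\mu^\omega$ in Lemma~\ref{lem:entropy}, with
$L=K$ and exponent $\gamma/42$. There are at most $\exp(CNK^{\gamma/2})$ choices in
total.
\end{itemize}
In the periodic case, endpoints and measures are reduced modulo $2\pi\Z^d$.

Let $\omega,\omega'$ be in the same class. Either $V$ is periodic, or the union of
the cells has diameter at most $CK^2$. In both cases, at the relevant arguments, $V$
and its derivatives are bounded by $CK^4$, and the first three derivatives of the
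potentials are bounded by $CK^3$. So along $\omega$,
\[
|\psi|+|\nabla\psi|+|\nabla^2\psi|\le CK^3\eta+CNK^4\eta\le CK^6\eta .
\]
It follows that $\cR(\omega,\omega')\le CK^{10}\eta\le1$. We apply
Lemma~\ref{lem:freeze} to each nonempty class and sum.
\end{proof}

For cells $q,q'$ let $w(q,q')=(1+|q-q'|)^{-d-1}$, where $|q-q'|$ is the distance
between their centres. Then
\begin{equation}\label{eq:w}
\sum_{q'}w(q,q')\le C,\qquad w(q',q'')\ge w(q,q')\,w(q,q'').
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Here $\theta=0$, and the precision will depend on the cell. We may assume $\eps<1$.
For the $N$ cells met by $\omega$, put
\[
L_q=1+\lfloor\mu^\omega(q)\rfloor,\qquad
L_q^*=\sum_{q'}w(q,q')L_{q'},\qquad \eta_q=\eps/L_q^*,
\]
the sums being over these cells. We have $\sum L_q\le T+N$ and
$L_q\le L^*_q\le T+N$. By \eqref{eq:w}, $\sum L_q^*\le C(T+N)$ and
$w(q,q')\eta_{q'}\le\eta_q$.

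Classify the paths by the set of cells, the integers $L_q$, the endpoint up to
distance $\eps(T+N)^{-2}$, and the classes of Lemma~\ref{lem:entropy} with
parameters $(L_q,\eta_q)$ and exponent $1/4$. The number of vectors $(L_q)$ is at
most $\me^{\eps(T+N)}(\sum_{l\ge1}\me^{-\eps l})^N$. Moreover,
\[
C(L_q/\eta_q)^{1/4}\le C\eps^{-1/4}(L_q^*)^{1/2}\le\eps L_q^*+C_\eps .
\]
So there are at most $\exp(C\eps T+C_\eps N)$ classes.

Let $\omega,\omega'$ be in one class, and let $y$ belong to a cell $q$ met by
$\omega$. By (B), $|\nabla U^\omega_t(y)|\le CL^*_q$ and
\[
|\nabla\psi(y)|+|\nabla^2\psi(y)|
\le\frac{C\eps T}{(T+N)^2}+C\sum_{q'}w(q,q')^2\eta_{q'}\le C\eta_q .
\]
Also $|\psi|\le C\eps N$, since $V$ is bounded. Thus
$\cR(\omega,\omega')\le C\eps(T+N)$. Lemma~\ref{lem:freeze} gives the result, after
replacing $\eps$ by $\eps/C$.
\end{proof}

To pass from fixed times to all times, we use the grid $K^{-20}\Z\cap[0,K]$ for a
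large integer $K$. Outside an event of probability $\me^{-K}$, the oscillation of
$B$ on each grid interval is at most $K^{-9}$. Then, as long as $|\nabla U_t|\le K^4$
near the path and $|V(X_t-X_s)|\le K^5$,
\begin{equation}\label{eq:grid}
\text{$X$ and $H$ oscillate by less than $1/10$ on each grid interval.}
\end{equation}

\begin{cor}\label{cor:climb}
Let $D$ be a ball of radius at most one containing $x_0$, or let $D=\R^d$ in the
periodic case. Let $\tau$ be the exit time from $D$. For every $\gamma\in(0,1)$
there is $m_0$ such that, if $m\ge m_0$ and $[U_0]_D\le m$, then with probability at
least $1-1/m$,
\[
H_t\le H_s+(m+t)^\gamma\qquad\text{for all }0\le s\le t<\tau .
\]
\end{cor}

\begin{proof}
Let $K\ge m$ be an integer and let $s<t$ be grid times. On $\{t<\tau\}$ we have
$N_t\le2^d$ and $[U_s]_D\le m+CK\le K^2$. Restart at time $s$, and apply
Proposition~\ref{prop:1} with $\theta=0$, size parameter $K^2$ and exponent
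$\gamma/8$:
\[
\bP(H_t-H_s>K^{\gamma/3},\ t<\tau)\le\exp(2^dK^{\gamma/4}-K^{\gamma/3}).
\]
Sum over the pairs of grid times and use \eqref{eq:grid}. With probability at least
$1-K^{-2}$, we get $H_t-H_s\le K^{\gamma/2}$ for all $s\le t\le K$ with $t<\tau$. It
remains to sum over $K=2^j\lceil m\rceil$, $j\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

The following comparison lemma turns a bound on the memory term into a bound on the
motion. In it, $\|\cdot\|$ stands for $|\cdot|$ or $|\cdot|_*$, the function $\varpi$
is any nondecreasing function, and $\Phi_\gamma$ is defined from it by
\eqref{eq:Phi}.

\begin{lem}\label{lem:comp}
Let $x$ be a continuous path on $[0,\tau)$ such that, for all $s,t$,
\[
V(x_t-x_s)\ge0\quad\text{and}\quad\|x_t-x_s\|\le\varpi\big(V(x_t-x_s)\big).
\]
Put $e(t)=\int_0^tV(x_t-x_s)\md s$. Then
\begin{equation}\label{eq:comp}
\|x_{t'}-x_t\|\le2\varpi\Big(\frac{e(t)+e(t')}{t}\Big),\qquad 0<t\le t'<\tau .
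\end{equation}
If $e(t)\le t^\gamma$ on $[t_1,\tau)$, then $\|x_{t'}-x_t\|\le\Phi_\gamma(t)$ for
$t_1\le t\le t'<\tau$.
\end{lem}

\begin{proof}
By averaging, there is $s\le t$ with
$V(x_t-x_s)+V(x_{t'}-x_s)\le(e(t)+e(t'))/t$. The triangle inequality gives
\eqref{eq:comp}. Under the additional hypothesis, its right side is at most
$2\varpi(3t^{\gamma-1})$ when $t'\le2t$. Now sum over the intervals
$[2^jt,2^{j+1}t]$.
\end{proof}

Next we show that a particle in a moderate potential has a chance of being caught
where it is. Only the behaviour of $V$ near the origin matters.

\begin{lem}\label{lem:trap}
Let $V$ be as in Section~\ref{sec:energy}. Suppose that, for some $r\in(0,1]$, the
function
\[
\varpi_r(v)=\sup\{|x|:|x|\le2r,\ V(x)\le v\}
\]
satisfies \eqref{eq:dini}. Let $D$ be the ball of radius $r$ about $x_0$. For every
$m$ there is $p(m)>0$ such that, whenever $[U_0]_D\le m$, the solution of
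\eqref{eq:gen} stays in $D$ and converges with probability at least $p(m)$.
\end{lem}

\begin{proof}
Take $T$ large in terms of $m$, and then $\rho<r/4$ such that $TV(x)\le1$ for
$|x|\le2\rho$. Before time $T$ and before the exit time $\tau$ from $D$, the drift is
bounded by $m+CT$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the
event $\{\sup_{t\le T}|X_t-x_0|\le\rho\}$ has probability at least
\[
\me^{-(m+CT)^2T}\,\bP\Big(\sup_{t\le T}|B_t|\le\rho\Big)^2>0 .
\]
On this event $e(T)\le1$ and $[U_T]_D\le m+CT$. Apply Corollary~\ref{cor:climb} from
time $T$. With conditional probability at least $1/2$, for all $T\le t<\tau$,
\[
e(t)=H_t-U_0(X_t)\le1+2m+(m+CT+t)^{1/4}\le t^{1/2}.
\]
Lemma~\ref{lem:comp}, used with $\varpi_r$, gives
$|X_t-X_T|\le\Phi_{1/2}(T)\le r/4$ for these $t$. Hence $\tau=\infty$, and the same
lemma shows that $X$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
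Here $U_0=0$, so $e(t)=H_t\ge0$. By Lemma~\ref{lem:comp} it suffices to prove that,
for every $\gamma>0$,
\begin{equation}\label{eq:goal}
H_t=O(t^\gamma)\quad\text{a.s.}
\end{equation}
In case (C) the lemma bounds distances on the torus. By continuity of the path, the
same bounds hold in $\R^d$ once $\Phi_\gamma(t)<1$. In that case \eqref{eq:goal}
follows from Corollary~\ref{cor:climb} by letting $m\to\infty$.

\emph{Step 1: reduction to the number of cells.} By Proposition~\ref{prop:1},
\[
\bP(H_t>2NK^\gamma,\ N_t\le N)\le\exp(-K^\gamma),\qquad t\le K,\quad N\le K^2 .
\]
Sum over grid times and over $N$, and use \eqref{eq:grid} and the Borel--Cantelli
lemma. Almost surely, for all large $K$,
\begin{equation}\label{eq:HN}
H_t\le3N_tK^\gamma\qquad\text{whenever }t\le K\text{ and }N_t\le K^2 .
\end{equation}
It is therefore enough to show that $N_t=O(t^\gamma)$ for every $\gamma>0$.

\emph{Step 2: case {\rm(A)}.} Let $\gamma<1/4$, $N=\lceil K^{1+2\gamma}\rceil$ and
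$l=\lfloor2^{-d-1}N\rfloor$. Discard the exceptional event in \eqref{eq:grid}, and
suppose that $N_K\ge N$. At the first grid time $t$ with $N_t\ge N$ we have
$N_t\le2N$. Cut $[0,t]$ at the successive grid times at which some coordinate has
moved by at least one since the previous cut. Each piece meets at most $2^d$ cells,
so there are at least $l$ complete pieces.

On each of the first $l$ pieces, let $\theta$ be $l/K$ times a signed coordinate
vector along which the displacement is at least one. Put $\theta=0$ elsewhere. Then,
with terminal time $t$, we have $\log\Xi\ge l^2/(2K)$. There are at most
$(2dK^{22})^{l+1}$ possibilities for $(t,\theta)$. Proposition~\ref{prop:1} gives
\[
\bP(N_K\ge N)\le\me^{-K}+(2dK^{22})^{l+1}\exp\Big(2NK^\gamma-\frac{l^2}{2K}\Big).
\]
This is summable in $K$, because $l^2/K\ge cNK^{2\gamma}$.

Together with \eqref{eq:HN}, this shows that $H_t=O(t^{1+\gamma})$ for every
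$\gamma>0$. By (A), $\varpi(v)\le Cv^{1/a}$ for $v\ge1$. So \eqref{eq:comp} yields
$\sup_{t\le t'\le2t}|X_{t'}-X_t|=O(t^{\gamma/a})$. Summing over dyadic intervals, we
get $|X_t|=O(t^{\gamma/a})$ and hence $N_t=O(t^{d\gamma/a})$. As $\gamma$ is
arbitrary, this case is complete.

\emph{Step 3: case {\rm(B)}.} For a cell $q$ put
\[
\ell_q(t)=\sum_{q'}w(q,q')\int_0^t\mathbf 1_{q'}(X_s)\md s .
\]
Fix $\lambda>0$. Call a visited cell \emph{light} if $\ell_q(\sigma)\le\lambda$ at its
entrance time $\sigma$. By (B), we then have $[U_\sigma]_D\le C\lambda$ for the unit
ball $D$ about $X_\sigma$. By Lemma~\ref{lem:trap}, the conditional probability given
$\cF_\sigma$ that the path is bounded is at least $p(C\lambda)$. If there are
infinitely many light cells, their entrance times tend to infinity and the path is
unbounded. By L\'evy's zero--one law, this has probability zero.

Since $\sum_q\ell_q(t)\le Ct$, at most $Ct/\lambda$ of the cells visited by time $t$
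are not light. As $\lambda$ is arbitrary, $N_t=o(t)$ almost surely.

By Proposition~\ref{prop:2},
\[
\bP\big(H_t>2\eps t+(C_\eps+1)N_t\big)\le\sum_{N\ge1}\me^{-\eps t-N}\le\me^{-\eps t}.
\]
Sum over the grid times in $[K-1,K]$ and over $K$, and use \eqref{eq:grid}. We obtain
$H_t=o(t)$ almost surely. Now \eqref{eq:comp} gives
$\sup_{t\le t'\le2t}|X_{t'}-X_t|\to0$. Hence $|X_t|=o(\log t)$ and
$N_t=O(\log^dt)$, and Step~1 concludes the proof.
\end{proof}

\section{Trigonometric interactions}\label{sec:trig}

Let $V$ be as in Theorem~\ref{thm:B}, and write $p_j(t)=U_t^{(j)}(X_t)$. It\^o's
formula gives
\begin{equation}\label{eq:ito}
\mathrm{d}H_t=\big(\tfrac12p_2-p_1^2\big)\md t+p_1\md B_t .
\end{equation}
Until the last paragraph of the section we assume $\kappa:=V''(0)>0$. Fix
$r\in(0,1]$ with $V''\ge\kappa/2$ on $[-2r,2r]$. Then
$\varpi_r(v)\le2\sqrt{v/\kappa}$, so Lemma~\ref{lem:trap} deals with initial
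potentials of bounded size. The task is to treat large ones.

Let $U_0$ be a trigonometric polynomial of degree at most $n$, and suppose that
$m=\|U_0'\|_\infty$ is large. Put $T=\eps_0m$, with $\eps_0=1/(2\|V'\|_\infty)$. For
$t\le T$ we have $m/2\le\|U_t'\|_\infty\le2m$. All norms on a finite-dimensional space
are equivalent, so for $t\le T$,
\begin{equation}\label{eq:norms}
\operatorname{osc}U_t+\sum_{j=1}^4\|U_t^{(j)}\|_\infty\le Cm,\qquad
\operatorname{osc}_IU_t\ge c(\delta)m,
\end{equation}
where $I$ is any interval of length $\delta$ and $c(\delta)>0$. In particular,
$|H_t-H_s|\le Cm$ for $s,t\le T$.

Let $h=\lceil m^{0.85}\rceil$ and $\chi(x)=x\mathbf 1_{\{|x|\le1\}}$. Let $G$ be the
event that
\begin{equation}\label{eq:G1}
H_t\le H_s+(Cm+t)^{0.01}\qquad\text{for all }s\le t,
\end{equation}
and that, for every integer $s\le T$,
\begin{gather}
\Big|\int_s^tp_1\md B\Big|\le\frac14\int_s^tp_1^2+m\qquad(t\ge s),\label{eq:G2}\\
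|B_t-B_s|+\Big|\int_s^t\chi(X_u-X_s)\md B_u\Big|\le2\sqrt m
\qquad(s\le t\le s+h).\label{eq:G3}
\end{gather}
By Corollary~\ref{cor:climb} and the exponential martingale inequality,
$\bP(G)\to1$ as $m\to\infty$, uniformly in $U_0$ and $x_0$. Define
\[
\sigma=\inf\{t:\ p_2(t)\ge m^{0.7}+p_1(t)^2\}.
\]
At this time the particle lies in a well that it cannot leave.

\begin{lem}\label{lem:well}
For large $m$, the path converges on $G\cap\{\sigma\le T\}$.
\end{lem}

\begin{proof}
Put $\lambda=p_2(\sigma)$, so that $\lambda\ge m^{0.7}$ and
$|p_1(\sigma)|\le\sqrt\lambda$. Let $\rho=cm^{-0.3}$ with $c$ small. By
\eqref{eq:norms}, $U_\sigma''\ge\lambda/2$ within distance $\rho$ of $X_\sigma$.
Therefore
\[
U_\sigma(X_\sigma\pm\rho)-H_\sigma\ge\tfrac14\lambda\rho^2-\sqrt\lambda\,\rho
\ge cm^{0.1}.
\]
While the path stays within distance $\rho$ of $X_\sigma$, the values
$U_t(X_\sigma\pm\rho)$ do not decrease. By \eqref{eq:G1}, the path cannot reach these
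two points before time $\sigma+m^4$.

For $t\ge\sigma+m^4$, and as long as the path stays within distance $r$ of
$X_\sigma$,
\[
\int_\sigma^tV(X_t-X_s)\md s=H_t-U_\sigma(X_t)
\le(Cm+t)^{0.01}+Cm\le(t-\sigma)^{1/2}.
\]
Apply Lemma~\ref{lem:comp} with $\varpi_r$ to the path shifted by $\sigma$. Since
$\rho+\Phi_{1/2}(m^4)<r$, the path never moves to distance $r$ from $X_\sigma$, and it
converges.
\end{proof}

To avoid such wells for a long time, the particle would have to follow a moving
degenerate critical point of $U_t$. The next lemma shows that the noise prevents
this.

\begin{lem}\label{lem:creep}
For large $m$, we have $\sigma\le T$ on $G$.
\end{lem}

\begin{proof}
Suppose that $G$ occurs and $\sigma>T$.

\emph{Step 1: averages.} Let $J\subset[0,T]$ be an interval with integer endpoints
and length $|J|\ge\sqrt m$. From \eqref{eq:ito} and \eqref{eq:G2},
\begin{equation}\label{eq:p2}
\int_Jp_2\ge\frac32\int_Jp_1^2-Cm .
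\end{equation}
On the other hand, $p_2\le m^{0.7}+p_1^2$. These two inequalities bound first
$\int_Jp_1^2$, and then the integrals of the positive and negative parts of $p_2$:
\begin{equation}\label{eq:avg}
\int_J\big(p_1^2+|p_2|\big)\le C|J|\,m^{0.7}.
\end{equation}

\emph{Step 2: few large moves.} We claim that, for fixed $\delta>0$ and large $m$, the
interval $[0,T]$ splits into at most $C(\delta)$ pieces, on each of which the range of
$X$ has length less than $\delta$.

Put $b=c(\delta)/5$. Cut at the first times when $H$ reaches $H_0-ibm$, for
$i=1,2,\dots$; there are at most $C/b$ such times. By \eqref{eq:G1}, $H$ oscillates by
at most $2bm$ on each piece. Cut further, into pieces of duration at most
$bm/\|V\|_\infty$. On a piece starting at $s$ we have $|U_s(X_t)-H_t|\le bm$. So $U_s$
oscillates by at most $4bm$ on the range of that piece, and the claim follows from
\eqref{eq:norms}.

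\emph{Step 3: a time with a large third derivative.} By Step~2 there is an interval
$J_0$ of duration at least $\eps_1m$ on which the range has length less than $r$. Here
$\eps_1>0$ is a constant. Put $\eta=\kappa\eps_1/64$ and $\rho=m^{-0.1}$. Choose a
$\rho$-net of this range with at most $2/\rho$ points. For a point $y$ of the net and
$t\in J_0$,
\begin{equation}\label{eq:incr}
\partial_tU_t''(y)=V''(y-X_t)\ge\kappa/2 .
\end{equation}
If $|p_2(t)|\le m^{0.8}$ and $|p_3(t)|\le\eta m$, then the net point $y$ closest to
$X_t$ satisfies
\[
|U_t''(y)|\le m^{0.8}+\eta m\rho+Cm\rho^2\le2\eta m\rho .
\]
By \eqref{eq:incr}, the set of such $t\in J_0$ has measure at most
$16\eta m/\kappa=\eps_1m/4$. By \eqref{eq:avg}, the set where $|p_2|>m^{0.8}$ has
measure at most $Cm^{0.9}$. Hence the times at which
\begin{equation}\label{eq:cubic}
|p_2|\le m^{0.8},\qquad|p_3|>\eta m
\end{equation}
have measure at least $\eps_1m/2$. They meet at least $cm^{0.15}$ of the intervals
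$[ih,(i+1)h]\subset[0,T]$.

Fix a constant $\delta\le1$ with $\delta\|U_t^{(4)}\|_\infty\le\eta m/4$ for $t\le T$.
At most $C(\delta)$ of these intervals contain a cut point from Step~2. We can
therefore find one of them, $J=[s,s+h]$, which contains a time $t_*$ satisfying
\eqref{eq:cubic} and on which the range has length less than $\delta$. By reflection,
assume $p_3(t_*)<0$. From now on, constants may depend on $\eta$ and $\delta$.

\emph{Step 4: an upper bound for $\int_Jp_2$.} Let
$I=[X_{t_*}-\delta,X_{t_*}+\delta]$. For $t\in J$ we have $X_t\in I$,
$U_t'''\le-\eta m/2$ on $I$, and $|U_t''(X_{t_*})|\le Ch$. So $U_t''$ has a unique zero
$z_t$ in $I$. It is continuously differentiable in $t$, with $|\dot z_t|\le C/m$. Put
\[
Y_t=z_t-X_t,\qquad g_t=U_t'(z_t),\qquad \alpha_t=-U_t'''(z_t).
\]
Taylor's formula and differentiation in $t$ give
\begin{gather}
|p_2|\ge cm|Y|,\qquad p_2=\alpha Y+O(mY^2),\qquad cmY^2\le g-p_1\le CmY^2,
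\label{eq:taylor}\\
\dot g=V'(Y)=\kappa Y+O(Y^2),\qquad|\alpha|\le Cm,\qquad|\dot\alpha|\le C.
\label{eq:gdot}
\end{gather}
Consider a subinterval of $J$ with integer endpoints and length
$\lceil\sqrt m\rceil$. By \eqref{eq:avg}, it contains a time at which
$|p_1|\le Cm^{0.35}$ and $|Y|\le Cm^{-0.3}$, and thus $|g|\le Cm^{0.4}$. The variation
of $g$ on the subinterval is at most $C\int|Y|\le Cm^{0.2}$. So $|g|\le Cm^{0.4}$ on
all of $J$. Using \eqref{eq:avg} and \eqref{eq:taylor} again, we get
\begin{equation}\label{eq:Y}
\int_J|Y|\le Chm^{-0.3},\qquad
\int_JY^2\le\frac Cm\int_J\big(|g|+|p_1|\big)\le Chm^{-0.6}.
\end{equation}
Integrating $\dot g$ now yields $|\int_JY|\le Cm^{0.4}$. Therefore
\begin{equation}\label{eq:upper}
\int_Jp_2\le|\alpha_s|\,\Big|\int_JY\Big|+Ch\int_J|Y|+Cm\int_JY^2\le Cm^{1.4}.
\end{equation}

\emph{Step 5: a lower bound.} It\^o's formula for $(X_t-X_s)^2$ and \eqref{eq:G3} give
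\[
\int_J(X_t-X_s)\,p_1\md t\ge\frac h2-C\sqrt m .
\]
The primitive $\int_s^tp_1=(B_t-B_s)-(X_t-X_s)$ is bounded by $C\sqrt m$ on $J$. An
integration by parts then shows that $|\int_J(z_t-X_s)p_1\md t|\le C\sqrt m$.
Subtracting, we obtain $|\int_JYp_1|\ge h/4$. By the Cauchy--Schwarz inequality and
\eqref{eq:Y},
\[
\int_Jp_1^2\ge chm^{0.6}\ge cm^{1.45}.
\]
For large $m$, this is incompatible with \eqref{eq:p2} and \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $V''(0)>0$. By Lemmas~\ref{lem:well} and~\ref{lem:creep}, there is $M$ such that
the solution of \eqref{eq:gen} converges with probability at least $1/2$ whenever
$\|U_0'\|_\infty\ge M$. For $\|U_0'\|_\infty\le M$, Lemma~\ref{lem:trap} gives the
lower bound $p(CM)$. Restarting \eqref{eq:main} at time $t$, we get
\[
\bP(X\text{ converges}\mid\cF_t)\ge\min\{1/2,\,p(CM)\}\qquad\text{for all }t .
\]
By L\'evy's zero--one law, $X$ converges almost surely.

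For the rate, take a time $s$ after which the range has length at most $r$. By
Corollary~\ref{cor:climb}, almost surely
\[
\int_s^tV(X_t-X_u)\md u=H_t-U_s(X_t)=O(t^\gamma)\qquad\text{for every }\gamma>0 .
\]
Lemma~\ref{lem:comp} with $\varpi_r$ gives the stated bound.

Finally, let $V''(0)<0$. On the event that $X$ has a finite limit,
$p_2(t)/t\to V''(0)$. The process $\int_0^tp_1\md B-\int_0^tp_1^2$ is almost surely
bounded above. So \eqref{eq:ito} gives $\limsup_tH_t/t^2\le V''(0)/4<0$ on that event.
Since $|H_t|\le t\|V\|_\infty$, the event has probability zero.
\end{proof}

\section{Well-posedness and change of measure}\label{sec:wp}

On a bounded time interval, the drift $-\nabla U^\omega_t(\omega_t)$ in \eqref{eq:gen}
is a non-anticipating functional of $\omega$. It is Lipschitz for the supremum norm,
because $\nabla U_0$ and $\nabla V$ are Lipschitz. Picard iteration therefore gives a
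unique global solution for every continuous path of $B$. The drift has linear
growth, so its stochastic exponential under Wiener measure is a martingale
\citep[Corollary~3.5.16]{KS}. By uniqueness, that exponential is the density of the
law of $X$, as used in Lemma~\ref{lem:freeze}.

Let $\sigma$ be a stopping time. On $\{\sigma<\infty\}$ the potential $U_\sigma$ is
smooth, with bounded derivatives of order at least two. By uniqueness and the strong
Markov property of $B$, the conditional law of $(X_{\sigma+t})_{t\ge0}$ given
$\cF_\sigma$ is that of the solution of \eqref{eq:gen} with initial data
$(X_\sigma,U_\sigma)$. This justifies the restarts above.

\begin{thebibliography}{99}

\bibitem[Alfonsi et~al.(2026)]{ABCK}
A.~Alfonsi, V.~Bally, L.~Caramellino and A.~Kohatsu-Higa.
Ergodic approximation for the invariant distribution: an abstract framework for
law-dependent dynamics. arXiv:2606.28067, 2026.

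\bibitem[Bena\"im and Gauthier(2017)]{BG}
M.~Bena\"im and C.-E.~Gauthier. Self-repelling diffusions on a Riemannian manifold.
\emph{Probab. Theory Related Fields} 169, 63--104, 2017.

\bibitem[Bena\"im et~al.(2002)]{BLR}
M.~Bena\"im, M.~Ledoux and O.~Raimond. Self-interacting diffusions.
\emph{Probab. Theory Related Fields} 122, 1--41, 2002.

\bibitem[Cotar and Thacker(2017)]{CT}
C.~Cotar and D.~Thacker. Edge- and vertex-reinforced random walks with super-linear
reinforcement on infinite graphs. \emph{Ann. Probab.} 45, 2655--2706, 2017.

\bibitem[Cranston and Le~Jan(1995)]{CLJ}
M.~Cranston and Y.~Le~Jan. Self-attracting diffusions: two case studies.
\emph{Math. Ann.} 303, 87--93, 1995.

\bibitem[Crooks(1999)]{Crooks}
G.~E.~Crooks. Entropy production fluctuation theorem and the nonequilibrium work
relation for free energy differences. \emph{Phys. Rev. E} 60, 2721--2726, 1999.

\bibitem[Du et~al.(2021)]{DJL}
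K.~Du, Y.~Jiang and J.~Li. Empirical approximation to invariant measures for
McKean--Vlasov processes: mean-field interaction vs self-interaction.
arXiv:2112.14112, 2021.

\bibitem[Durrett and Rogers(1992)]{DR}
R.~T.~Durrett and L.~C.~G.~Rogers. Asymptotic behavior of Brownian polymers.
\emph{Probab. Theory Related Fields} 92, 337--349, 1992.

\bibitem[Gauthier(2016)]{Gauthier}
C.-E.~Gauthier. Self attracting diffusions on a sphere and application to a periodic
case. arXiv preprint 2015, published 2016.

\bibitem[Herrmann and Roynette(2003)]{HR}
S.~Herrmann and B.~Roynette. Boundedness and convergence of some self-attracting
diffusions. \emph{Math. Ann.} 325, 81--96, 2003.

\bibitem[Herrmann and Scheutzow(2004)]{HS}
S.~Herrmann and M.~Scheutzow. Rate of convergence of some self-attracting
diffusions. \emph{Stochastic Process. Appl.} 111, 41--55, 2004.

\bibitem[Karatzas and Shreve(1991)]{KS}
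I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic Calculus}, second
edition. Springer, 1991.

\bibitem[Kleptsyn and Kurtzmann(2012)]{KK}
V.~Kleptsyn and A.~Kurtzmann. Ergodicity of self-attracting motion.
\emph{Electron. J. Probab.} 17, 2012.

\bibitem[Kolmogorov and Tikhomirov(1959)]{KT}
A.~N.~Kolmogorov and V.~M.~Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in
function spaces. \emph{Uspekhi Mat. Nauk} 14, 3--86, 1959.

\bibitem[Kouhkouh(2026)]{Kouhkouh}
H.~Kouhkouh. From distributional to temporal interactions in McKean--Vlasov games
and control. arXiv:2611.29767, 2026.

\bibitem[Lyons and Zheng(1988)]{LZ}
T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a
Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271, 1988.

\bibitem[Raimond(1997)]{Raimond}
O.~Raimond. Self-attracting diffusions: case of the constant interaction.
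\emph{Probab. Theory Related Fields} 107, 177--196, 1997.

\bibitem[Sagawa and Ueda(2010)]{SU}
T.~Sagawa and M.~Ueda. Generalized Jarzynski equality under nonequilibrium feedback
control. \emph{Phys. Rev. Lett.} 104, 090602, 2010.

\bibitem[Tarr\`es et~al.(2012)]{TTV}
P.~Tarr\`es, B.~T\'oth and B.~Valk\'o. Diffusivity bounds for 1D Brownian polymers.
\emph{Ann. Probab.} 40, 695--713, 2012.

\end{thebibliography}
\end{document}
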